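# Multifractal spectra for arbitrary rates of decay in homogeneous fragmentations and log-correlated fields.

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a mass-conservative homogeneous fragmentation, we compute the Hausdorff dimension of the set of locations whose fragment decays in a prescribed way. The prescription is any analytic set of trajectories without macroscopic jumps, and the dislocation measure is arbitrary. The answer is a variational problem for the tagged subordinator alone. We then treat log-correlated Gaussian fields, for every prescription which is insensitive to bounded errors. There the codimension is the least energy needed to steer a Brownian motion into the prescribed set. We also decide exactly when the exceptional set is empty. The criterion does not depend on the field, and it is the same as for the branching random walk.

**A.M.S. Classification.** 60J80, 60G15, 60G57, 28A80.

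## 1. Introduction.

Objects which break up repeatedly, by a rule that does not depend on their size, were studied by Kolmogorov as a model of crushed rock. They are also the prototype of the multiplicative cascades used in turbulence. A basic question is which rates of decay occur at exceptional locations, and on how large a set. Our aim is to answer it for an arbitrary prescription of the decay.

Let $F(t)$ be a homogeneous fragmentation of $(0,1)$ without loss of mass, and let $I_x(t)$ be the fragment containing $x$. We call $\xi_x(t)=-\log|I_x(t)|$ the *trajectory* of $x$. The trajectory of a uniform point is a subordinator [5], whose law we denote by $\mathbf P$.

Berestycki [4] found the Hausdorff dimension of the set where $\xi_x(t)/t\to v$. Krell [18] imposed the finer condition that $e^{vt}|I_x(t)|$ be asymptotically confined to $[a,b]$. Under an absolute continuity assumption she obtained the dimension $1-\rho/v$, where $\rho$ is the rate at which a Lévy process leaves an interval. Each condition required its own construction. We consider instead
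$$G(A):=\{x:\ \xi_x\in A\}$$
for an analytic set $A$ of trajectories, for instance any Borel set.

Suppose that the trajectories in $A$ have no macroscopic jumps. Theorem 1 states that the essential supremum of $\dim G(A)$ is the supremum of the $s$ for which $A$ carries a nonzero measure $\mathbf Q$ satisfying
$$\mathbf Q(d\omega)\le e^{(1-s)\omega(n)}\,\mathbf P(d\omega)\quad\text{up to time } n,\text{ for every } n. \tag{1}$$
So every such spectrum is attained by a change of measure on the tagged fragment. We deduce a pressure formula for all stationary constraints with bounded increments (Corollary 1). Theorem 2 is a capacity criterion for $G(A)\neq\emptyset$.

We then turn to log-correlated Gaussian fields, the log-normal cascades in which there is no tree. Call $A$ *stable* if it is unchanged by bounded perturbations of its elements. This amounts to prescribing a rate of decay up to constant factors. For every stable $A$, Theorem 3 gives $\dim G(A)$ and shows that $G(A)$ is nonempty if and only if the analogue of (1) holds with $s=0$. Therefore all these fields have exactly the same exceptional behaviours as the branching random walk, critical cases included. This is the hardest result of the paper.

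For trees with i.i.d. labels, general target sets were studied by Evans [8], Lyons [19, 20] and Pemantle and Peres [23], following Hawkes [11]. Theorems 1 and 2 belong to this line of work, and Theorem 2 adapts the theorem of [20]. In Theorem 1 the metric is generated by the labels, siblings are dependent and may be infinitely many, and no moment is assumed. The most complete spectra for branching random walks that we know are those of Attia and Barral [2]. They concern limit points of averages and, unlike ours, hold simultaneously for uncountably many sets.

Away from trees, earlier results deal with particular sets, such as thick points [15, 13], steep points [6], and slow points of fractional Brownian motion [17]. We know of no earlier dimension formula or existence criterion for general $A$ in this setting.

First we recall some background. We then associate an additive martingale with each measure on trajectories, and use it in Sections 4 and 5 to prove Theorems 1 and 2. Section 6 deals with Gaussian fields. The main technical step for Theorem 3 is proved in the appendix.

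## 2. Preliminaries.

### 2.1. The fragmentation and its tagged fragment.

We refer to [3, 5] for the construction. The sets $F(t)$ are open, decrease with $t$, and have Lebesgue measure 1. Given $F(t)$, its components evolve independently, each as an affine copy of $F$. We assume only that the dislocation measure $\nu$ is nonzero and satisfies $\int(1-u_1)\,d\nu<\infty$, where $u_1\ge u_2\ge\dots$ are the relative sizes of the pieces. The subordinator with law $\mathbf P$ has Laplace exponent
$$\kappa(q)=\int\Big(1-\sum_j u_j^{q+1}\Big)\,d\nu .$$

Let $(\mathcal F_t)$ be the natural filtration. We write $I\in F(n)$ when $I$ is a component at the integer time $n$, and we regard $n$ as part of the data of $I$. The *children* of $I$ are the components of $F(n+1)$ contained in $I$. A *ray* is an infinite sequence of successive children. The *history* $\xi_I$ is the restriction of $\xi_x$ to $[0,n]$, for any $x\in I$.

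A uniform point falls in $I$ with probability $|I|$. Hence, for every functional $f\ge0$ of the path up to time $n$,
$$\mathbb E\sum_{I\in F(n)}|I|\,f(\xi_I)=\mathbf E(f). \tag{2}$$
In particular $\mathbb E\sum_{I\in F(n)}|I|^2=e^{-n\kappa(1)}$, so the length of the largest fragment tends to 0 a.s.

### 2.2. Sets of trajectories.

Let $\Omega$ be the space of nondecreasing càdlàg functions $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Let $\mathcal E_n$ be the $\sigma$-field generated by the path on $[0,n]$, and let $\vartheta\omega=\omega(1+\cdot)-\omega(1)$.

Cutting $\omega$ into its increments over unit intervals identifies $\Omega$ with a countable product of Polish spaces, each with the Skorokhod topology. We use the product topology. For a compact set $K$, let $K_n\in\mathcal E_n$ be the set of paths which agree on $[0,n]$ with some element of $K$. Then $K=\bigcap_nK_n$.

In the definition of $G(A)$ we only consider points of $\bigcap_tF(t)$. We call $\omega$ *gradual* if
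$$\omega(n+1)-\omega(n)=o(n+\omega(n)).$$
Every trajectory with a finite asymptotic speed is gradual.

**Definition.** A nonzero measure $\mathbf Q$ on $\Omega$ has *order* $s\in[0,1]$ if $\mathbf Q(B)\le\mathbf E(e^{(1-s)\omega(n)};B)$ for all $n\ge0$ and $B\in\mathcal E_n$. We set
$$D(A):=\sup\{s:\ A\text{ carries a measure of order } s\}.$$

We use the conventions $\sup\emptyset=0$ and $\dim\emptyset=0$. Restricting $\mathbf Q$ to a set of positive measure preserves its order. A constant factor in the bound can be removed by dividing $\mathbf Q$ by it. A finite measure carried by an analytic set is inner regular on compact subsets of that set.

### 2.3. Random Frostman measures.

Our probability spaces are standard Borel and completed. Let $\mathcal H^s$ be the Hausdorff measure, so that $\mathcal H^0$ is the counting measure.

**Lemma 1.** *Let $G$ be a random subset of a compact metric space, with an analytic graph, and let $s\ge0$. Then $\{\mathcal H^s(G)>0\}$ is an event. There is a random measure $\mu$, carried by $G$ and nonzero on this event, such that $\mu(B)\le(\operatorname{diam}B)^s$ for all Borel sets $B$.*

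**Proof.** The measures satisfying the bound form a weakly compact set $\mathcal M$. By Frostman's lemma for analytic sets ([12], [22, Chapter 8]), $\mathcal H^s(G)>0$ if and only if $\mu(G)>0$ for some $\mu\in\mathcal M$. The set of pairs (outcome, $\mu$) with $\mu(G)>0$ is analytic [16, Theorem 29.26]. So its projection is universally measurable, and it has a universally measurable selection by the Jankov–von Neumann theorem [16, Theorem 18.1]. Restrict the selected measure to $G$. ∎

## 3. An additive martingale.

Let $\mathbf Q$ be a finite measure carried by a compact set $K\subset\Omega$. Suppose that it has a density $Z_n$ with respect to $\mathbf P$ on each $\mathcal E_n$, and choose $Z_n$ to vanish outside $K_n$. For $I\in F(n)$ put
$$m(I):=|I|\,Z_n(\xi_I),\qquad m^+(I):=\sum_{J\text{ child of }I}m(J).$$
By (2) and the branching property, $\mathbb E(m^+(I)\mid\mathcal F_n)=m(I)$. Thus $M_n:=\sum_{I\in F(n)}m(I)$ is a martingale with mean $\mathbf Q(K)$. This is the change of measure along a spine of [21], with an arbitrary law for the spine.

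**Proposition 1.** *Suppose that $\sum_n\mathbb E\sum_{I\in F(n)}m^+(I)^2<\infty$. Then there is a random measure $\mu$ carried by $G(K)$, with expected total mass $\mathbf Q(K)$, such that for $I\in F(n)$*
$$\mathbb E(\mu(I)^2\mid\mathcal F_n)\le\sum_{k\ge n}\mathbb E\Big(\sum_{J\in F(k),\,J\subset I}m^+(J)^2\ \Big|\ \mathcal F_n\Big). \tag{3}$$

**Proof.** Fix $I\in F(n)$ and consider the martingale $\sum_{J\in F(k),J\subset I}m(J)$, $k\ge n$. Its value at time $n+1$ is $m^+(I)$. By independence, its increment between $k$ and $k+1$ has conditional variance at most $\sum_J\mathbb E(m^+(J)^2\mid\mathcal F_k)$. So it converges in $L^2$ to a limit $\mu(I)$ satisfying (3).

Since $\omega(n)$ is bounded on $K$, only finitely many $I\in F(n)$ have their history in $K_n$. Hence $\mu$ is additive, and it defines a measure on the rays whose trajectory lies in $K$. By (3), $\mathbb E\sum_{I\in F(n)}\mu(I)^2\to0$, so this measure has no atoms.

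A ray with empty intersection converges to an endpoint of some fragment. There are only countably many such rays. Every other ray determines a point of $G(K)$. ∎

## 4. The Hausdorff dimension.

**Theorem 1 (Multifractal spectrum).** *Let $A\subset\Omega$ be analytic.*

1. *Almost surely $\dim G(A)\le D(A)$. If $A$ carries no measure of order 0, then $G(A)=\emptyset$ a.s.*
2. *If the elements of $A$ are gradual, then $\operatorname{ess\,sup}\dim G(A)=D(A)$.*
3. *If in addition $\vartheta^{-1}A=A$, then $\dim G(A)=D(A)$ a.s.*

**Remark 1.** The quantity $D(A)$ depends only on $\kappa$. It does not depend on the order in which the pieces are arranged, or on any other feature of $\nu$. The exceptional null set depends on $A$, as it must, since $A$ could consist of one realized trajectory.

**Remark 2.** Let $(L_n)$ be a nonnegative $\mathbf P$-martingale and let $\mathbf Q$ have order $s$. Then
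$$\mathbf Q(L_n>n^2e^{(1-s)\omega(n)})\le n^{-2}\,\mathbf E(L_0).$$
So every martingale gives an upper bound on $D(A)$, and every change of measure gives a lower bound.

- Take $L_n=e^{-q\omega(n)+n\kappa(q)}$ with $\kappa'(q)=v$. The two bounds agree for $A=\{\omega(t)/t\to v\}$, and give the value $(1+q-\kappa(q)/v)^+$ of [4].
- In the setting of [18], the probability of staying in the strip up to time $n$ is $O(e^{-\rho n})$. The process conditioned to stay there forever has density $O(e^{\rho n})$. This gives $(1-\rho/v)^+$.

**Proof of Theorem 1.**

1. Suppose that $\mathcal H^s(G(A))>0$ with positive probability. Take $\mu$ from Lemma 1 and set $\mathbf Q(B):=\mathbb E\,\mu\{x:\xi_x\in B\}$. This measure is nonzero and carried by $A$. For $B\in\mathcal E_n$, (2) gives
$$\mathbf Q(B)\le\mathbb E\sum_{I\in F(n)}|I|^s\,\mathbf 1_B(\xi_I)=\mathbf E(e^{(1-s)\omega(n)};B).$$
So $\mathbf Q$ has order $s$, which proves both assertions.

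2. Let $A$ carry a measure $\mathbf Q$ of order $s>0$, and let $0<\epsilon<s/3$. With $c=\kappa(1)/3$,
$$\mathbf Q(\omega(n)\le cn)\le e^{cn}\,\mathbf P(\omega(n)\le cn)\le e^{2cn-\kappa(1)n}=e^{-cn}.$$
Since the elements of $A$ are gradual, we may therefore restrict $\mathbf Q$ to a compact set $K\subset A$ on which, for some constant $C$ and all $n$,
$$\omega(n)\ge cn-C,\qquad \omega(n+1)\le(1+\epsilon)\omega(n)+C. \tag{4}$$

We have $m(I)\le|I|^s$. By (4), a child $J$ of $I$ with $m(J)>0$ has length at least $e^{-C}|I|^{1+\epsilon}$. There are at most $e^C|I|^{-\epsilon}$ such children, so $m^+(I)\le e^C|I|^{s-\epsilon}$. Moreover, for $I\in F(k)$ we have $m^+(I)=0$ unless $|I|\le e^{C-ck}$. It follows that
$$\mathbb E\sum_{I\in F(k)}|I|^{2\epsilon-s}m^+(I)^2\le C'e^{-\epsilon ck}\,\mathbb E\sum_{I\in F(k)}m^+(I)\le C'e^{-\epsilon ck}.$$

Thus Proposition 1 applies. Since $|I|^{2\epsilon-s}\le|J|^{2\epsilon-s}$ for $J\subset I$, (3) yields
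$$\mathbb E\int\sum_n|I_x(n)|^{2\epsilon-s}\mu(I_x(n))\ \mu(dx)=\sum_n\mathbb E\sum_{I\in F(n)}|I|^{2\epsilon-s}\mu(I)^2<\infty .$$
Hence with positive probability there is $R<\infty$ such that $\mu$ charges
$$S:=\{x\in G(K):\ \mu(I_x(n))\le R|I_x(n)|^{s-2\epsilon}\text{ for all } n\}.$$

Let $B$ be an interval of length $r<1$. For each $x\in S\cap B$, take the first $I_x(n)$ of length at most $r$. These intervals are equal or disjoint, and they meet $B$. By (4) they have length at least $e^{-C}r^{1+\epsilon}$. So there are at most $3e^Cr^{-\epsilon}$ of them, and
$$\mu(S\cap B)\le3e^CR\,r^{s-3\epsilon}.$$
The mass distribution principle gives $\dim G(A)\ge s-3\epsilon$ with positive probability.

3. Given $\mathcal F_n$, the sets $G(A)\cap I$, $I\in F(n)$, are independent affine copies of $G(A)$. So $p=\mathbb P(\dim G(A)\le s)$ satisfies $p=\mathbb E(p^{\#F(n)})$. Since $\#F(n)\to\infty$, we get $p\in\{0,1\}$. ∎

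For stationary constraints the variational problem can be solved, with no mixing or regularity assumption. The result is in the spirit of Furstenberg's theorem on the dimension of subshifts [10].

**Corollary 1.** *Let $A_n\in\mathcal E_n$, $n\ge1$, satisfy $A_{n+k}\subset A_n\cap\vartheta^{-n}A_k$, and suppose that $\omega(1)\le\ell$ on $A_1$. Put $A=\bigcap_nA_n$ and*
$$\mathcal P(s):=\lim_n\frac1n\log\mathbf E(e^{(1-s)\omega(n)};A_n).$$
*Then $\operatorname{ess\,sup}\dim G(A)=\sup\{s\in[0,1]:\mathcal P(s)\ge0\}$.*

**Proof.** Put $c_n=e^{(1-s)\omega(n)}\mathbf 1_{A_n}$. Then $c_{n+k}\le c_n\cdot c_k\circ\vartheta^n$, so the limit exists. If $A$ carries a measure $\mathbf Q$ of order $s$, then $\mathbf E(c_n)\ge\mathbf Q(\Omega)$, so $\mathcal P(s)\ge0$.

Conversely, let $\mathcal P(s)\ge0$. We claim that $\mathbf E(c_\tau)\ge1$ for every stopping time $\tau$ with values in $\{1,\dots,N\}$. Suppose that $\lambda:=\mathbf E(c_\tau)<1$. The iterates $\tau_j$ of $\tau$ satisfy $\mathbf E(c_{\tau_j})\le\lambda^j$. Considering the last iterate before $n$, we get
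$$\mathbf E(c_n)\le e^{\ell N}\sum_{j\ge n/N-1}\lambda^j,$$
which contradicts $\mathcal P(s)\ge0$.

Define $V_N^N=c_N$ and $V_n^N=\min(c_n,\mathbf E(V_{n+1}^N\mid\mathcal E_n))$ for $1\le n<N$. By optimal stopping and the claim, $\mathbf E(V_1^N)\ge1$. As $N\to\infty$, $V_n^N$ decreases to a submartingale $V_n\le c_n$ with $\mathbf E(V_1)\ge1$. Then, with $0/0=0$,
$$Z_n:=\frac{V_n}{\mathbf E(V_1)}\prod_{k=1}^{n-1}\frac{V_k}{\mathbf E(V_{k+1}\mid\mathcal E_k)}$$
is a martingale with mean 1 and $Z_n\le c_n$. By Kolmogorov's extension theorem it defines a measure of order $s$ carried by $A$. Theorem 1 concludes the proof. ∎

## 5. Existence of exceptional locations.

When $D(A)=0$, the set $G(A)$ may or may not be empty. For a finite measure $\mathbf Q$ with densities $Z_n$, define
$$\mathcal I(\mathbf Q):=\sum_{n\ge0}\mathbf E(Z_n^2e^{-\omega(n)}).$$
By (2), this equals $\sum_n\mathbb E\sum_{I\in F(n)}m(I)^2$. Let $\operatorname{Cap}(A)$ be the supremum of $\mathbf Q(\Omega)^2/\mathcal I(\mathbf Q)$ over the nonzero such measures carried by $A$.

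**Theorem 2.** *Let $A$ be analytic, with $\omega(n+1)-\omega(n)\le\ell$ for all $n$ and all $\omega\in A$. There is a constant $C$, depending only on $\nu$ and $\ell$, such that*
$$e^{-\ell}\operatorname{Cap}(A)\le\mathbb P(G(A)\ne\emptyset)\le C\operatorname{Cap}(A).$$

**Proof.** Put $N=e^\ell$. A fragment $I$ has at most $N$ children of length at least $e^{-\ell}|I|$.

• For the lower bound, restrict $\mathbf Q$ to a compact set $K\subset A$, which can only decrease $\mathcal I$. We have $m^+(I)^2\le N\sum_Jm(J)^2$, the sum being over the children of $I$. So the total mass of the measure in Proposition 1 has mean $\mathbf Q(K)$ and second moment at most $N\mathcal I(\mathbf Q)$. Apply the Cauchy–Schwarz inequality and let $\mathbf Q(K)\to\mathbf Q(\Omega)$.

• For the upper bound, let $p=\mathbb P(G(A)\ne\emptyset)>0$. Normalize and average the measure of Lemma 1 with $s=0$. Inner regularity then gives a compact set $K\subset A$ with $\mathbb P(G(K)\neq\emptyset)\ge p/2$.

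Call a fragment *successful* if it lies on a ray with trajectory in $K$. For $I\in F(n)$, let $q(I)$ be the probability given $\mathcal F_n$ that $I$ is successful. Let $\bar q(I)\ge q(I)$ be the conditional mean number of its successful children. Both are functions of $\xi_I$. The value $q_0$ of $q$ at the root is at least $p/2$.

Set $w=1$ at the root. For each child $J$ of $I$, set
$$w(J)=w^+(I):=w(I)q(I)/\bar q(I),$$
with $0/0=0$. Put $m=wq\le1$. Then $\mathbb E(m^+(I)\mid\mathcal F_n)=m(I)$. By (2), the functions $Z_n(\xi_I)=m(I)/|I|$ form a $\mathbf P$-martingale. It defines a measure $\mathbf Q$ of mass $q_0$ carried by $K$.

Let $S$ be the number of successful children of $I$. For distinct children $J,J'$ we have $q(J)q(J')\le\mathbb E((S-1)^+\mid\mathcal F_{n+1})$. Also $\mathbb E((S-1)^+\mid\mathcal F_n)=\bar q(I)-q(I)$. Therefore
$$\mathbb E\Big(\sum_{J\ne J'}m(J)m(J')\,\Big|\,\mathcal F_n\Big)\le N^2w^+(I)^2(\bar q(I)-q(I))\le N^2m(I)(w(I)-w^+(I)).$$
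After summing over $I\in F(n)$ and taking expectations, the right side telescopes in $n$. Grouping pairs of fragments by their last common ancestor, we obtain $\mathbb E(M_n^2)\le(1+N^2)q_0$ for all $n$.

Let $c$ be the probability that all fragments of $F(1)$ are shorter than $e^{-\ell}$. It is positive. Indeed, take $\theta\in[1/2,1)$ with $\nu(u_1\le\theta)>0$. For every $t>0$, all fragments of $F(t)$ have length at most $\theta$ with positive probability. We iterate this finitely many times, which is possible because only finitely many fragments have length at least $e^{-\ell}$.

Thus $m^+(I)=0$ with conditional probability at least $c$, so its conditional variance is at least $c\,m(I)^2$. Hence
$$c\,\mathcal I(\mathbf Q)\le\sup_n\mathbb E(M_n^2)\le(1+N^2)q_0,$$
and $\operatorname{Cap}(A)\ge cp/(2+2N^2)$. ∎

## 6. Log-correlated fields.

### 6.1. The model and the result.

Let $U$ be a compact metric space, with distance written $|x-y|$. Suppose that it carries a probability measure $\sigma$ such that $\sigma(B(x,r))\asymp r^d$ for $r\le1$, where $d>0$. Let $\Xi_1,\Xi_2,\dots$ be independent continuous centered Gaussian fields on $U$ with variance 1. Assume that for some $\alpha,C_0>0$,
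$$\mathbb E(\Xi_k(x)-\Xi_k(y))^2\le C_0(e^k|x-y|)^{2\alpha},\qquad \mathbb E\,\Xi_k(x)\Xi_k(y)=0\ \text{ if }|x-y|\ge C_0e^{-k}. \tag{5}$$
The trajectory of $x$ is the sequence $X_x(n)=\sum_{k\le n}\Xi_k(x)$, and $G(A)=\{x:X_x\in A\}$.

This covers the $\star$-scale invariant fields on $[0,1]^d$ with a smooth compactly supported seed [1], which are the standard models of Gaussian multiplicative chaos. It also covers the Gaussian branching random walk on the $b$-ary tree, with $U$ its boundary and $d=\log b$. It does not cover circle averages of the free field, whose dependence does not have finite range.

From now on $\Omega=\mathbb R^{\mathbb N}$, with the convention $\omega_0=0$, and $\mathbf P$ is the law of the standard Gaussian random walk. A nonzero measure has *order* $s\in[0,d]$ if $\mathbf Q\le e^{(d-s)n}\mathbf P$ on $\mathcal E_n$ for all $n$. We define $D(A)$ and $K_n$ as before. Let $A^\eta$ be the set of sequences which differ by at most $\eta$, uniformly in $n$, from some element of $A$. Thus $A$ is *stable* if $A^\eta=A$ for all $\eta$.

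A *control* is a progressively measurable process $\theta$, on a filtered space carrying a Brownian motion $W$, such that $\int_0^t\theta^2<\infty$ for all $t$. It steers $W$ to $Y_t=W_t+\int_0^t\theta$. Define
$$\lambda(A):=\inf\Big\{\lambda:\ \text{for some control, }\ \mathbb P\Big((Y_n)_n\in A,\ \limsup_n\frac1{2n}\int_0^n\theta^2\le\lambda\Big)>0\Big\}.$$

**Theorem 3.** *Let $A\subset\mathbb R^{\mathbb N}$ be analytic.*

1. *We have $D(A)=(d-\lambda(A))^+$, and $D(A)\le\operatorname{ess\,sup}\dim G(A)\le D(A^\eta)$ for every $\eta>0$.*
2. *If $A$ is stable, then $\dim G(A)=(d-\lambda(A))^+$ a.s.*
3. *If $A$ is stable, then $G(A)\neq\emptyset$ a.s. when $A$ carries a measure of order 0, and $G(A)=\emptyset$ a.s. otherwise.*

**Remark 3.** Some stability is necessary. The set $A=\{\omega_1=0\}$ carries no measure of any order, although $\Xi_1$ may have zeros. We have not proved an analogue of part 3 for fragmentations.

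**Remark 4.** Suppose that $A$ is unchanged by perturbations which are $o(n)$. Since $W_n=o(n)$, deterministic controls suffice, and
$$\lambda(A)=\inf_{f\in A}\ \limsup_n\frac1{2n}\sum_{k\le n}(f_k-f_{k-1})^2 .$$

For the analogue of Krell's set, take $A=\{a\le\liminf(\omega_n-\gamma n)\le\limsup(\omega_n-\gamma n)\le b\}$. Let $e^{-\rho(w)}$ be the principal eigenvalue of the Gaussian transition kernel on an interval of length $w$. Arguing as in Remark 2 and using the continuity of $\rho$, part 1 gives the value $(d-\gamma^2/2-\rho(b-a))^+$.

**Remark 5.** The criterion in part 3 depends only on $d$. It also decides whether a ray in $A$ exists with positive probability for a Gaussian branching random walk on a Galton–Watson tree with bounded offspring of mean $e^d$. Necessity is the averaging argument of Theorem 1.1. Sufficiency follows from Proposition 4 below and the martingale of Proposition 1, with $m=e^{-dn}Z_n$.

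So any result on the existence of rays in a stable set passes from the tree to all the fields (5). For example, by Jaffuel's theorem [14], points with $X_x(n)\ge\sqrt{2d}\,n-an^{1/3}-O(1)$ exist if $a>a_c$ and do not exist if $a<a_c$, where $a_c=\frac32(3\pi^2)^{1/3}(2d)^{-1/6}$.

### 6.2. Facts about controls.

We also write $\mathbf P$ for the Wiener measure. For a control, put $L_t=\int_0^t\theta\,dW+\frac12\int_0^t\theta^2$. We use three standard facts [24, Chapters V and VIII].

First, Girsanov's theorem and localization give, for every functional $f\ge0$ of the path up to time $t$,
$$\mathbb E(e^{-L_t}f(Y))\le\mathbf E(f). \tag{6}$$

Second, let $\mathbf Q$ be a probability on continuous paths with a density $Z_t$ with respect to $\mathbf P$ up to each time $t$. Under $\mathbf Q$, the canonical process is of the form $Y$ for a control with $L_t=\log Z_t$. This control is Föllmer's drift [9]. A measure on sequences is brought into this setting by interpolating with independent Brownian bridges.

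Third, for a continuous local martingale $M$ started at 0, there is a.s. a finite $C$ such that
$$|M_t|\le C(1+\langle M\rangle_t^{2/3})\quad\text{for all } t. \tag{7}$$

### 6.3. Three propositions.

**Proposition 2.** *Let $s\ge0$. Suppose that $A$ carries a nonzero finite measure whose densities satisfy*
$$\sum_ne^{(s-d)n}\,\mathbf E(Z_n^2)<\infty. \tag{8}$$
*Then with positive probability $G(A)\ne\emptyset$ and $\dim G(A)\ge s$.*

**Proof.** Restrict the measure to a compact set $K\subset A$, and choose $Z_n$ to vanish outside $K_n$. Put $\mu_n(dx)=Z_n(X_x)\sigma(dx)$.

For $x\ne y$, let $T\ge0$ be the least integer with $|x-y|\ge C_0e^{-T}$. After time $T$ the increments of $X_x$ and $X_y$ are independent. The martingale property and the Cauchy–Schwarz inequality give
$$\mathbb E\,Z_n(X_x)Z_n(X_y)=\mathbb E\,Z_{n\wedge T}(X_x)Z_{n\wedge T}(X_y)\le\mathbf E(Z_T^2).$$
The pairs with a given value of $T$ have $\sigma\otimes\sigma$-measure $O(e^{-dT})$. So by (8), $\mathbb E\iint|x-y|^{-s}d\mu_nd\mu_n$ is bounded in $n$. The second moment of $\mu_n(U)$ is then bounded too, and its mean is a positive constant.

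By the Paley–Zygmund and Markov inequalities, with positive probability some subsequence of $(\mu_n)$ has mass bounded below and bounded $s$-energy. A weak limit is nonzero and has finite $s$-energy. It is carried by each of the decreasing closed sets $\{x:X_x\in K_n\}$, hence by $G(K)$. ∎

The averaging argument of Theorem 1.1 fails here, because the trajectory varies inside every ball. We add a bounded noise which preserves $\mathbf P$. The noise is built from the coupling of intertwined Markov chains of Diaconis and Fill [7]. Put
$$p:=d/\alpha,\qquad R_n(\omega):=\max_{1\le k\le n}e^{-\alpha(n-k)/2}\,(1+|\omega_k-\omega_{k-1}|).$$

**Proposition 3.** *Let $0\le s\le d$ and $0<\eta\le2$. If $\mathcal H^s(G(A))>0$ with positive probability, then $A^\eta$ carries a nonzero finite measure whose densities satisfy*
$$Z_n\le Ce^{(d-s)n}R_n^p,\qquad n\ge1. \tag{9}$$

**Proof.** Let $\varphi$ be the standard normal density. Let $\pi$ be the uniform density on $[-\tau,\tau]$, where $\tau=\eta/2$, and let $\varrho=\varphi*\pi$.

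Given a sequence $z$, consider the Markov chain started from $\omega_0=0$ whose $k$-th transition density is
$$\frac{\varphi(\omega_k-\omega_{k-1})\,\pi(z_k-\omega_k)}{\varrho(z_k-\omega_{k-1})}.$$
It stays within $\tau$ of $z$. Its density with respect to $\mathbf P$ on $\mathcal E_n$ is
$$\Lambda_n(z,\omega)=\prod_{k=1}^n\frac{\pi(z_k-\omega_k)}{\varrho(z_k-\omega_{k-1})}.$$

Let $\mu$ be given by Lemma 1, and let $\zeta$ be an independent variable with density $\pi$. Run the chain with $z=\zeta+X_x$, integrate against $\mu(dx)$, and take expectations. This gives a nonzero measure carried by $A^\eta$, with densities
$$Z_n(\omega)=\mathbb E\int\Lambda_n(\zeta+X_x,\omega)\,\mu(dx).$$

Fix $n$ and $\omega$. Define $r$ by $(e^nr)^\alpha=\epsilon/R_n(\omega)$, where $\epsilon$ is a small constant. The space $U$ is covered by $Cr^{-d}$ balls of radius $r$, each of $\mu$-measure at most $(2r)^s$. So (9) will follow once we show that, for every ball $B=B(c,r)$,
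$$\mathbb E\sup_{x\in B}\Lambda_n(\zeta+X_x,\omega)\le C. \tag{10}$$

$\star$ *Comparison with the center.* Put $a_k=1+|\omega_k-\omega_{k-1}|$ and $\epsilon_k=(e^kr)^\alpha$. By the choice of $r$,
$$\epsilon_ka_k\le\epsilon\,e^{-\alpha(n-k)/2},\qquad k\le n. \tag{11}$$
Write $\Xi_k(x)=\beta_k(x)\Xi_k(c)+\Xi_k'(x)$, where the field $\Xi'_k$ is independent of $\Xi_k(c)$. By (5), on $B$ we have $1-C\epsilon_k^2\le\beta_k\le1$, and so $\beta_k\ge1/2$.

The field $\Xi_k'$ vanishes at $c$, and its increments satisfy the first bound in (5). By Dudley's entropy bound and Gaussian concentration, the variables $\Gamma_k=\epsilon_k^{-1}\sup_B|\Xi_k'|$ have uniformly Gaussian tails.

Let $x\in B$ be such that $\Lambda_n(\zeta+X_x,\omega)>0$. Then $|\Xi_k(x)|\le2a_k$ for $k\le n$. Hence
$$|\Xi_k(x)-\Xi_k(c)|\le C\epsilon_k^2a_k+2\epsilon_k\Gamma_k\le C\epsilon_k(1+\Gamma_k).$$
Consequently
$$|X_x(k)-X_c(k)|\le\delta_k:=C\sum_{j\le k}\epsilon_j(1+\Gamma_j).$$
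The sequence $(\delta_k)$ is increasing and independent of $(\zeta,X_c)$. The ratios $\delta_k/\epsilon_k$ have uniformly Gaussian tails.

$\star$ *Integration over the path of the center.* Put $z_k=\zeta+X_c(k)$ and $\delta_0=0$. Define
$$\pi_k=(2\tau)^{-1}\mathbf 1_{[-\tau-\delta_k,\tau+\delta_k]},\qquad T=\sum_{k\le n}\delta_k(a_k+\delta_k).$$
Since $|(\log\varrho)'(u)|\le|u|+1$, we have
$$\sup_{x\in B}\Lambda_n(\zeta+X_x,\omega)\le e^{2T}\prod_{k=1}^n\frac{\pi_k(z_k-\omega_k)}{\varrho(z_k-\omega_{k-1})}.$$
Rescaling the variable of integration shows that
$$\varphi*\pi_k(u)\le(1+\delta_k/\tau)\,e^{\delta_k|u|}\varrho(u).$$

Condition on $(\delta_k)$ and integrate successively over $z_0,z_1,\dots,z_n$, recalling that $z_0$ has density $\pi_0$. Integration over $z_{k-1}$ produces $\varphi*\pi_{k-1}(z_k-\omega_{k-1})$. On the support of $\pi_k(z_k-\omega_k)$ we have $|z_k-\omega_{k-1}|\le a_k+\delta_k$. So this term cancels the $k$-th denominator, up to a factor at most $e^{C\delta_k(a_k+\delta_k)}$. The last integration gives $1+\delta_n/\tau$.

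Thus the left side of (10) is at most $\mathbb E(e^{CT})$. By (11),
$$T\le2\epsilon\sum_{k\le n}e^{-\alpha(n-k)/2}\big(1+(\delta_k/\epsilon_k)^2\big).$$
Jensen's inequality with these geometric weights gives (10) when $\epsilon$ is small. ∎

For $s=0$, the bound (9) does not imply (8). The next proposition closes this gap at the price of a bounded perturbation. It is proved in the appendix.

**Proposition 4.** *Suppose that a stable set $A$ carries a nonzero finite measure satisfying (9) with $s=0$. Then $A$ carries a measure of order 0 which satisfies (8) with $s=0$.*

### 6.4. The proof of Theorem 3.

1. Let $A$ carry a measure of order $s$, and normalize it. Its Föllmer drift satisfies $L_n\le(d-s)n+C$. By (7), $\limsup\frac1{2n}\int_0^n\theta^2\le d-s$, so $\lambda(A)\le d-s$.

Conversely, let $\lambda(A)<\lambda<d$. By (7) there are a control, a constant $C$ and an event of positive probability on which $(Y_n)\in A$ and $L_n\le\lambda n+C$ for all $n$. By (6), the law of $(Y_n)$ restricted to this event is a multiple of a measure of order $d-\lambda$. Hence $D(A)=(d-\lambda(A))^+$.

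A measure of order $s$ has $\mathbf E(Z_n^2)\le e^{(d-s)n}$. So Proposition 2 applies with every exponent smaller than $s$, which gives the lower bound on the dimension.

Suppose now that $\dim G(A)>s$ with positive probability. We may assume $\eta\le2$. Let $\mathbf Q$ be given by Proposition 3. Under $\mathbf P$ the variables $R_n$ have uniformly Gaussian tails, so (9) gives $\sum_n\mathbf Q(R_n>n)<\infty$. Restrict $\mathbf Q$ to $\{R_n\le C'n\text{ for all }n\}$, with $C'$ large. Up to a constant, the restriction has order $s'$ for every $s'\in[0,s)$. So $D(A^\eta)\ge s$.

2. If $A$ is stable, then $G(A)$ does not change when finitely many $\Xi_k$ are replaced by 0. Apply part 1 and Kolmogorov's zero-one law.

3. Suppose that $G(A)\ne\emptyset$ with positive probability. By Propositions 3 and 4, $A$ carries a measure of order 0.

Conversely, a measure of order 0 satisfies (9) with $s=0$. By Propositions 4 and 2, $G(A)\neq\emptyset$ with positive probability. The zero-one law concludes the proof. ∎

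## 7. Appendix.

We prove Proposition 4. The idea is to remove the rapid fluctuations of the Föllmer drift. This moves the path by a bounded amount, and it lowers the density by a factor which is exponential in the size of those fluctuations. We then show that the density can spend a long time near $e^{dt}$ only if the fluctuations are large.

The notation is local to this section. The letter $C$ denotes a.s. finite random constants which do not depend on time.

### 7.1. Modifying the drift.

Normalize the given measure and interpolate it by Brownian bridges. Let $\theta$ be its Föllmer drift and $Y=W+\int\theta$ the canonical process, and put $u_t=e^{L_t-dt}$. For $t\in[n,n+1]$, the density $Z_t$ is the conditional expectation of $Z_{n+1}$ under the Wiener measure. So (9) gives
$$u_t\le C\bar R_t^{\,p},\qquad \bar R_t:=1+\sup_{r\le t}e^{-\alpha(t-r)/2}|Y_t-Y_r| . \tag{12}$$

Let $b$ solve $\dot b=\theta-b$ with $b_0=0$. Define
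$$h(x)=\int_0^x(1+y^2)^{-3/4}dy,\qquad\Phi(x)=\int_0^xy\,h'(y)\,dy,\qquad J_t=\int_0^th'(b)\,\dot b^2 .$$
The function $h$ is bounded, and $\Phi(x)=2(1+x^2)^{1/4}-2$.

Consider the control $\theta'=\theta-h'(b)\dot b$. It steers $W$ to $Y'=Y-h(b)$. By stability, $(Y'_n)\in A$ a.s.

Let $L'$ be the process associated with $\theta'$. Since $\theta=b+\dot b$ and $h'\le1$,
$$L_t-L_t'=\Phi(b_t)+J_t-\frac12\int_0^th'(b)^2\dot b^2+\int_0^th'(b)\dot b\,dW\ \ge\ \Phi(b_t)+\frac14J_t-C,$$
where we used (7). Put $v_t=(1+b_t^2)^{-2p}u_t$. As $(1+x^2)^{2p}e^{-\Phi(x)}$ is bounded,
$$e^{L_t'-dt}\le Cv_te^{-J_t/4}. \tag{13}$$

### 7.2. Two estimates.

Put
$$I_t=e+\int_0^tv,\qquad V_t=1\vee\sup_{r\le t}v_r .$$

**Lemma 2.** *Almost surely, $I_t\le CV_t^4(1+J_t)$ for all $t$.*

**Proof.** Let $z=|\dot b|/\sqrt{1+b^2}$, so that $\int_0^tz^2\le J_t$. Under the given measure, $dL=\frac12\theta^2dt+\theta\,dW$. For $\beta\in\{\frac12,1\}$, Itô's formula gives
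$$dv^\beta=\beta v^\beta\Big[\Big(\frac{1+\beta}2\theta^2-d+O(z)\Big)dt+\theta\,dW\Big].$$
Moreover $\theta^2=b^2+(1+b^2)\,O(z+z^2)$. Define
$$g_\beta(x)=\frac{\frac{1+\beta}2x^2-d}{1+x^2},\qquad\psi_\beta(x)=\frac{g_\beta(x)}{\beta(1+x^2)} .$$
Then $\psi_\beta$ is bounded, $\psi_\beta'(b)\dot b=O(z)$, and
$$d\big(\psi_\beta(b)v^\beta\big)=v^\beta\Big[\big(g_\beta(b)^2+O(z+z^2)\big)dt+O(1+z)\,dW\Big].$$
The functions $g_1$ and $g_{1/2}$ have no common zero, and they have nonzero limits at infinity. So $g_1^2+g_{1/2}^2\ge c>0$.

Fix $t$ and write $V,I,J$ for $V_t,I_t,J_t$. The process $\psi_1(b)v+\psi_{1/2}(b)\sqrt v$ is bounded by $CV$ on $[0,t]$. On that interval its drift is at least
$$\frac{cv}{\sqrt V}-C\sqrt{Vv}\,z-CVz^2\ \ge\ \frac{cv}{2\sqrt V}-CV^{3/2}z^2 .$$
Its martingale part has bracket at most $C(VI+V^2J)$ at time $t$. By (7),
$$I\le CV^2(1+J)+CV^{7/6}I^{2/3},$$
which implies the lemma. ∎

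**Lemma 3.** *Almost surely, $V_t\le C(1+J_t)^{4p}(\log I_t)^p$ for all $t$.*

**Proof.** Put $N_t=1+|b_t|+J_t$. The function $H(x)=\int_0^x\sqrt{h'}$ grows like $|x|^{1/4}$. By the Cauchy–Schwarz inequality, $|H(b_t)-H(b_r)|\le\sqrt{(t-r)J_t}$ for $r\le t$. So $|b_r|\le C(1+t-r)^2N_t^2$. Also $\int_r^t\dot b^2\le J_t\sup_{[r,t]}(1+b^2)^{3/4}$. Therefore
$$b_r^2+\int_r^t\theta^2\le C(1+t-r)^5N_t^4. \tag{14}$$

It remains to control the increments of $W$ shortly before the times at which $v$ is large. Put $\ell_r=\log(I_r^2/v_r)$. We have $\int_0^\infty e^{-\ell_r}dr\le1$. By Fubini's theorem there is a deterministic $r_0\in[0,1)$ such that $\sum_re^{-\ell_r}<\infty$ a.s., where $r$ runs over the grid $r_0,r_0+1,\dots$

Let $\phi$ be one of the processes $\theta$, $1$, $-1$. The exponential martingale inequality shows that, given the past at time $r$, the event
$$\sup_{t\ge r}\Big(\int_r^t\phi\,dW-\int_r^t\phi^2\Big)\ge\frac{\ell_r}2$$
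has probability at most $e^{-\ell_r}$. Each of these suprema is a.s. finite. By the conditional Borel–Cantelli lemma, a.s., for all $r$ in the grid and all $t\ge r$,
$$\int_r^t\theta\,dW\le\int_r^t\theta^2+\frac{\ell_r}2+C,\qquad|W_t-W_r|\le t-r+\frac{\ell_r}2+C. \tag{15}$$

Now let $t$ be such that $v_t\ge1$, and let $r\le t$ be in the grid. By (15),
$$-\log v_r\le\log\frac{v_t}{v_r}\le2p\,b_r^2+L_t-L_r\le2p\,b_r^2+\frac32\int_r^t\theta^2+\frac{\ell_r}2+C.$$
Since $\ell_r=2\log I_r-\log v_r$, this and (14) give
$$\ell_r\le4\log I_t+C(1+t-r)^5N_t^4 .$$
Insert this in the second bound of (15), and use (14) for the drift of $Y$. For all $r\le t$, whether in the grid or not, we obtain
$$|Y_t-Y_r|\le C(1+t-r)^5(N_t^4+\log I_t).$$
Hence $\bar R_t\le CN_t^4\log I_t$. By (12),
$$v_t\le C(1+b_t^2)^{-2p}N_t^{4p}(\log I_t)^p\le C(1+J_t)^{4p}(\log I_t)^p .$$
The last expression is nondecreasing in $t$, which proves the lemma. ∎

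### 7.3. The proof of Proposition 4.

Lemmas 2 and 3 give $I_t\le C(1+J_t)^{16p+1}(\log I_t)^{4p}$. So there is a constant $q$ such that, a.s., $I_t+V_t\le C(1+J_t)^q$ for all $t$. By (13), the process $e^{L_t'-dt}$ is a.s. bounded. Splitting time according to the integer part of $J_t$, we also get
$$\int_0^\infty e^{L'_t-dt}\,dt\le C\sum_{k\ge0}e^{-k/4}(k+2)^q<\infty\quad\text{a.s.}$$

Choose a constant $R$ such that the event $\Omega'$ on which this supremum and this integral are both at most $R$ has positive probability. Let $\mathbf Q'$ be the law of $Y'$ restricted to $\Omega'$. By (6), it has densities $Z'_t\le Re^{dt}$. By the Cauchy–Schwarz inequality and (6) again,
$$\mathbf E(Z_t'^2)=\mathbb E(Z_t'(Y');\Omega')\le\mathbf E(Z_t'^2)^{1/2}\,\mathbb E(e^{L_t'};\Omega')^{1/2}.$$
Hence $\int_0^\infty e^{-dt}\,\mathbf E(Z_t'^2)\,dt\le R$.

Finally, sample the path at integer times. The density of the sampled measure on $\mathcal E_n$ is a conditional expectation of $Z'_t$ for every $t\ge n$. So this measure, divided by $R$, has order 0 and satisfies (8) with $s=0$. It is carried by $A$. ∎
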